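\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Pn}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

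\title{Frobenius splittings and the anticanonical Okounkov body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a normal projective variety $X$ of characteristic $p>0$ through the position of the origin in a Newton--Okounkov body of $-K_X$. If the origin is an interior point for one valuation of maximal rational rank, we prove that $X$ is globally $F$-regular, that it is split by the $(p-1)$-st power of an anticanonical section, and that the value semigroups of all its multisection rings are finitely generated and saturated. For valuations of corank one with a klt residue and $p>5$, we obtain global $F$-regularity and a section of $-NK_X$ with $N\in\{1,2,3,4,6\}$. The proofs work in every dimension and use neither resolution of singularities nor the minimal model program. We deduce a polyhedral lower bound for the $F$-signature of big divisors. We also show that a complex variety whose reductions carry such valuations is of Calabi--Yau type, which is a partial result towards a conjecture of Schwede and Smith.
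\end{abstract}

\maketitle

\section{Introduction}

Globally $F$-regular varieties are the counterparts in positive characteristic of varieties of Fano type. Lee and Pande \cite{LP} characterize them by the positivity of the $F$-signature of one big divisor. They work with individual linear systems because finite generation of section rings is not available to them. A complex variety of Fano type has globally $F$-regular reductions \cite{SS}, and the $F$-signatures of these reductions are bounded away from zero \cite{AA,LuoP}. The converse is the conjecture of Schwede and Smith that a complex variety with globally $F$-regular reductions is of Fano type. It is known for surfaces \cite{GT,Oka}, for $\QQ$-factorial Mori dream spaces \cite{GOST}, and when the $F$-signatures are bounded away from zero \cite{AA}.

Two obstacles arise in passing from Frobenius splittings to this kind of geometry:
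\begin{itemize}
\item A splitting is a section of $(1-p^e)K_X$, so its degree grows with $p$. To return to characteristic zero one wants anticanonical sections of bounded degree. For threefolds of Fano type in large characteristic, these come from recent work of Liu and of Jiang; see \cite{Jia}.
\item In characteristic zero, such sections and the related finite generation theorems are obtained from vanishing theorems on models constructed by the minimal model program. These tools are not available in general in characteristic $p$.
\end{itemize}
We overcome both obstacles, in every dimension, for varieties that carry a valuation of the following kind.

\subsection{Special valuations}
Let $X$ be a normal projective variety of dimension $n$ over an algebraically closed field $k$ of characteristic $p>0$. Let $v$ be a valuation of $k(X)/k$ with value group $\ZZ^r$, whose residue field is finitely generated of transcendence degree $n-r$. We call $n-r$ the \emph{corank} of $v$. Comparison with a logarithmic volume form assigns a value $v(s)\in\ZZ^r$ to each nonzero section $s$ of $-mK_X$. Thus there is a convex set
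\[
\Delta_v=\overline{\operatorname{conv}}\,\{v(s)/m \mid m\geq 1,\ 0\neq s\in H^0(X,-mK_X)\}\subset\RR^r
\]
with a well-defined origin. In corank one, the residue field is the function field of a smooth projective curve $B$. A section $s$ of $-mK_X$ with $v(s)=0$ then has a residue, which is a rational section of $-mK_B$. We write $m\Theta_s$ for its divisor.

\begin{dfn}\label{dfn:special}
A valuation $v$ of corank zero is \emph{special} if $-K_X$ is big and $0\in\Int\Delta_v$. A valuation of corank one is \emph{special} if, in addition to these two conditions, some $\Theta_s$ has all its coefficients less than $1$.
\end{dfn}

The name comes from the special complements of Liu, Xu and Zhuang \cite{LXZ}, which produce such valuations (Proposition~\ref{Pn:criterion}). The definition imposes no condition on the singularities of $X$ beyond normality, and $K_X$ need not be $\QQ$-Cartier. It can be verified by exhibiting finitely many sections.

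\begin{theoremA}[Theorem~\ref{thm:corankzero}]
Suppose that $X$ has a special valuation $v$ of corank zero.
\begin{enumerate}
\item $X$ is globally $F$-regular, and it is split by $s^{p-1}$ for some $s\in H^0(X,-K_X)$.
\item For every finitely generated group $\Lambda$ of Weil divisors, the ring $\bigoplus_{D\in\Lambda}H^0(X,D)$ is finitely generated. Its value semigroup is the set of all lattice points in a rational polyhedral cone.
\item If $\Lambda$ contains $K_X$ and an ample divisor, then the algebra of this semigroup is Gorenstein.
\end{enumerate}
\end{theoremA}

For example, Theorem A applies if $\Delta\geq0$, the divisor $-(K_X+\Delta)$ is ample, and $\Delta$ is the reduced union of $n$ coordinate hyperplanes near one smooth point of $X$. Nothing is required of the pair elsewhere.

Part (b) is an analog, in characteristic $p$ and for maximal rational rank, of the higher rank finite generation theorem of \cite{LXZ}. We deduce it from a cone theorem for Newton--Okounkov cones that holds on every normal projective variety (Theorem~\ref{thm:cone}).

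\subsection{Valuations of corank one}
In corank one, the cone theorem takes over the role of the adjunction formula. It shows that the residue curve carries a boundary with standard coefficients, although we never construct a model of $X$ on which to perform adjunction.

\begin{theoremB}[Theorem~\ref{thm:corankone}]
Suppose that $X$ has a special valuation of corank one, and let $\Delta_B$ be the coefficientwise infimum of the divisors $\Theta_s$.
\begin{enumerate}
\item $B\cong\PP^1$, and $(B,\Delta_B)$ is a log Fano pair with standard coefficients.
\item If $p>5$, then every section of $\lfloor -m(K_B+\Delta_B)\rfloor$ is the residue of a section of $-mK_X$.
\item If $p>5$, then $X$ is globally $F$-regular and $H^0(X,-NK_X)\neq0$ for some $N\in\{1,2,3,4,6\}$.
\end{enumerate}
\end{theoremB}

In characteristic zero, complements of these indices on Fano varieties of coregularity at most one were constructed in \cite{FFMP}. That result does not require the valuation to be special.

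\subsection{The $F$-signature of big divisors}
For a valuation $v$ of corank zero, let $\Delta_v(D)$ denote the Newton--Okounkov body of a divisor $D$, as defined in Section~\ref{subsec:cones}.

\begin{theoremC}[Theorem~\ref{thm:signature}]
Suppose that $v$ is special of corank zero, and let $L$ be a big Cartier divisor. Then
\[
s_X(L)\geq\int_0^\infty\vol_n\big(\Delta_v(tL)\cap-\Delta_v(-K_X-tL)\big)\,dt .
\]
The right-hand side is a positive rational number. Equality holds for a toric variety with a monomial valuation.
\end{theoremC}

Liu and Pande \cite{LiuP} bound $F$-signatures of certain hypersurfaces by constructing normal toric degenerations. In Theorem C, neither finite generation nor normality of the degeneration has to be checked.

\subsection{Application to the conjecture of Schwede and Smith}
A normal projective variety $X$ is of \emph{Calabi--Yau type} if $(X,D)$ is log canonical for some effective $D\sim_\QQ-K_X$.

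\begin{theoremD}[Theorem~\ref{thm:reduction}]
Let $X$ be a normal complex projective variety. Suppose that a Zariski dense set of its reductions carry special valuations of corank at most one. Then $X$ has a log canonical boundary $D$ with $12(K_X+D)\sim0$. If the valuations have corank zero, then one can take $K_X+D\sim0$, and all reductions over a dense open set are Frobenius split.
\end{theoremD}

The valuations may vary arbitrarily with the prime, and no lower bound on $F$-signatures is assumed. Theorem D falls short of the conjecture in two ways. Its hypothesis is stronger than global $F$-regularity, and its conclusion is Calabi--Yau type, which is weaker than Fano type.

Our arguments combine several existing ideas. Detecting a splitting by its leading monomial goes back to the residual normal crossings of \cite{LMP}. Lifting sections by the trace of Frobenius is the method of \cite{MS,HX}. The value semigroups are those of \cite{LM,KK}, and they were applied to Frobenius limits in \cite{HJ}. The Diophantine step is in the spirit of Shokurov's saturation argument \cite{Sho} and of the theorem of Datta, Schwede and Tucker \cite{DST} that split-$F$-regular monoid algebras are finitely generated.

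\subsection*{Organization of the paper}
Section~\ref{sec:prelim} computes the trace of Frobenius on leading terms and gives a geometric source of special valuations. Section~\ref{sec:zero} proves the cone theorem and Theorem A. Theorems B, C and D are proved in Sections~\ref{sec:one}, \ref{sec:signature} and \ref{sec:reduction}.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:reduction}, the field $k$ is algebraically closed of characteristic $p>0$, and $X$ is a normal projective variety over $k$ of dimension $n\geq1$. We write $q=p^e$. For a Weil divisor $D$ we regard $H^0(D)=H^0(X,\cO_X(D))$ as a subspace of $k(X)$. A Weil divisor is \emph{big} if it is $\QQ$-linearly equivalent to the sum of an ample and an effective $\QQ$-divisor.

\subsection{The trace map and leading terms}
Let $v\colon k(X)^*\to\ZZ^r$ be a surjective valuation, trivial on $k$, where $\ZZ^r$ has any total group order. Assume that its residue field $\kappa$ is finitely generated of transcendence degree $d=n-r$. The residue of $f$ is denoted by $\bar f$.

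Choose $x_1,\dots,x_r$ whose values are the standard basis $e_1,\dots,e_r$ of $\ZZ^r$. Choose $y_1,\dots,y_d$ of value zero whose residues form a separating transcendence basis of $\kappa$.

\begin{lem}\label{lem:basis}
Every $f\in k(X)$ has a unique expansion
\[
f=\sum_{a,c}f_{a,c}^{\,q}\,x^ay^c,\qquad a\in\{0,\dots,q-1\}^r,\quad c\in\{0,\dots,q-1\}^d,
\]
with $f_{a,c}\in k(X)$. Moreover, $v(f)=\min_{a,c}\,(q\,v(f_{a,c})+a)$.
\end{lem}

\begin{proof}
In a sum of this form, terms with different $a$ have values in different classes modulo $q$. For fixed $a$, the terms of least value do not cancel, since the $\bar y^c$ are linearly independent over $\kappa^q$. This gives the formula for $v(f)$. In particular, the $q^n$ monomials $x^ay^c$ are linearly independent over $k(X)^q$. They form a basis because $[k(X):k(X)^q]=q^n$.
\end{proof}

So the $x_i$ and $y_j$ form a $p$-basis, and the forms
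\[
\omega=\dlog x_1\wedge\dots\wedge\dlog x_r\wedge dy_1\wedge\dots\wedge dy_d,
\qquad \eta=d\bar y_1\wedge\dots\wedge d\bar y_d
\]
are nonzero. We set $K_X=\Div\omega$, and $K_B=\Div\eta$ when $d=1$. The trace of the $e$-th Frobenius sends $f\omega$ to $T^e(f)\,\omega$, where
\[
T^e(f)=f_{0,(q-1,\dots,q-1)};
\]
see \cite[\S1.3]{BK}. We write $\bar T^e$ for the corresponding operator on $\kappa$, defined by $\eta$. If $d=0$, it is the $q$-th root map of $k$.

The trace preserves regular forms on the smooth locus. Hence, for every Weil divisor $D$,
\begin{equation}\label{eqn:trace}
T^e\big(H^0(K_X+qD)\big)\subset H^0(K_X+D).
\end{equation}
By duality, the $\cO_X$-linear maps $F^e_*\cO_X(D)\to\cO_X$ are the maps $f\mapsto T^e(tf)$ with $t\in H^0((1-q)K_X-D)$.

\begin{lem}\label{lem:leading}
If $v(f)\geq0$, then $v(T^ef)\geq0$ and $\overline{T^ef}=\bar T^e(\bar f)$. In particular, if $d=0$ and $v(f)=qa$ with $a\in\ZZ^n$, then $v(T^ef)=a$.
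\end{lem}

\begin{proof}
By Lemma~\ref{lem:basis}, every term in the expansion of $f$ has nonnegative value, and the terms with $a\neq0$ have positive value. Thus $\bar f=\sum_c\bar f_{0,c}^{\,q}\,\bar y^c$, which gives the first claim. For the second, apply the first to $f/x^{qa}$.
\end{proof}

\begin{lem}\label{lem:choices}
For $f_1,\dots,f_n\in k(X)^*$, the function $(\dlog f_1\wedge\dots\wedge\dlog f_n)/\omega$ has nonnegative value. If $\omega',\eta'$ come from another choice of the $x_i$ and $y_j$, then $\omega'/\omega$ has value zero and residue $\eta'/\eta$.
\end{lem}

\begin{proof}
The derivations $x_i\partial/\partial x_i$ and $\partial/\partial y_j$ kill $p$-th powers, so they act termwise on the expansion with $q=p$. Hence they do not decrease values, which proves the first claim.

If $v(f)=0$, the same expansion shows that $x_i\,\partial f/\partial x_i$ has positive value and that $\partial f/\partial y_j$ has residue $\partial\bar f/\partial\bar y_j$. Apply this to $x_i'/x_i$ and $y_j'$. The Jacobian matrix with determinant $\omega'/\omega$ then reduces to a block triangular matrix, whose diagonal blocks are the identity and $(\partial\bar y_i'/\partial\bar y_j)$.
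\end{proof}

A function $s\in H^0(-mK_X)$ represents the anticanonical section $s\,\omega^{-m}$. If $d=1$ and $v(s)=0$, we put
\[
\Theta_s=\tfrac1m\Div\bar s-K_B.
\]
By Lemma~\ref{lem:choices}, both $v(s)$ and $\Theta_s$ depend only on the section $s\,\omega^{-m}$. So Definition~\ref{dfn:special} is independent of the choice of the $x_i$ and $y_j$.

\subsection{Value semigroups and cones}\label{subsec:cones}
Let $\Lambda$ be a finitely generated group of Weil divisors that contains $K_X$ and an ample Cartier divisor $H$. Put
\[
M=\Lambda\oplus\ZZ^r,\qquad
\Gamma=\{(D,v(f))\mid D\in\Lambda,\ 0\neq f\in H^0(D)\},\qquad
b=(-K_X,0)\in M.
\]
Let $C\subset M_\RR$ be the closed convex cone generated by the semigroup $\Gamma$. For $D\in\Lambda_\RR$, set $\Delta_v(D)=\{a\mid(D,a)\in C\}$.

The semigroup $\Gamma$ generates the group $M$. Indeed, $D+mH$ has a section for $m\gg0$, and each $x_i$ is a ratio of two sections of a multiple of $H$. Also $C\neq M_\RR$, since the linear form $D\cdot H^{n-1}$ is nonnegative on $C$.

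\begin{lem}\label{lem:semigroup}\leavevmode
\begin{enumerate}
\item \textnormal{(cf.\ \cite{KK})} If $z\in M\cap\Int C$ and $w\in M$, then $mz+w\in\Gamma$ for all $m\gg0$.
\item If $-K_X$ is big and $0\in\Int\Delta_v$, then $b\in\Int C$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose finitely many $\gamma_i\in\Gamma$ that generate $M$ and whose cone contains $z$ in its interior. Write $z=\sum c_i\gamma_i$ with all $c_i>0$. The lattice points $mz+w-\sum\lfloor mc_i\rfloor\gamma_i$ lie in a finite set, so they are integer combinations of the $\gamma_i$ with bounded coefficients. For large $m$, the point $mz+w$ is therefore a nonnegative integer combination of the $\gamma_i$.

(b) Let $z=(D,a)\in M$. By bigness, $(D-mK_X,a')\in\Gamma$ for some $m>0$ and some $a'$. Since $0\in\Int\Delta_v$, we have $m'b+(0,a-a')\in C$ for $m'\gg0$. Adding these gives $z+(m+m')b\in C$. Apply this to the elements of a basis of $M$ and to their negatives.
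\end{proof}

\subsection{Globally $F$-regular pairs}
A pair $(X,\Delta)$ with $\Delta\geq0$ is \emph{globally $F$-regular} if, for every effective divisor $E$, there are $e>0$ and $t\in k(X)$ with
\begin{equation}\label{eqn:Fregular}
T^e(t)=1,\qquad \Div t\geq(q-1)(K_X+\Delta)+E.
\end{equation}
This is the definition of \cite{SS}, written in terms of the trace. When it holds, $e$ can be taken arbitrarily large. Moreover, for any fixed $G\geq0$, the pair $(X,\Delta+\varepsilon G)$ is globally $F$-regular for $0<\varepsilon\ll1$ \cite[Proposition 3.8 and Corollary 6.1]{SS}.

\emph{Standard coefficients} are the numbers $1-1/m$ with $m$ a positive integer. We use two results on curves.

\begin{thm}\label{thm:curves}
Let $\Delta$ be an effective $\QQ$-divisor on $\PP^1$ with $\lfloor\Delta\rfloor=0$ and $\deg\Delta<2$.
\begin{enumerate}
\item \textnormal{\cite[Theorem 4.2]{Wat}} If $\Delta$ has standard coefficients and $p>5$, then $(\PP^1,\Delta)$ is globally $F$-regular.
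\item \textnormal{\cite[Theorem 1.2]{SS}} If $\Delta$ is supported on $\{0,1,\infty\}$, then $(\PP^1,\Delta)$ is globally $F$-regular for all $p$ larger than a constant depending on the coefficients.
\end{enumerate}
\end{thm}

\subsection{Special complements}
The next proposition adapts the notion of special complement in \cite{LXZ}. It does not assume that the complement is log canonical.

\begin{Pn}\label{Pn:criterion}
Let $D\sim_\QQ-K_X$ be effective, and let $\pi\colon Y\to X$ be a projective birational morphism with $Y$ normal. Write $K_Y+D_Y=\pi^*(K_X+D)$. Let $\xi\in Y$ be a regular point of codimension $r\geq n-1$, with regular parameters $x_1,\dots,x_r$. Assume that:
\begin{itemize}
\item near $\xi$ we have $D_Y=E_1+\dots+E_r$, where $E_i$ is the prime divisor defined by $x_i$;
\item $\pi_*^{-1}D\geq A$ for an effective ample $\QQ$-divisor $A$ whose support does not contain $\xi$;
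\item if $r=n-1$, the different of $D_Y$ on the normalization of $\overline{\{\xi\}}$ has coefficients less than $1$.
\end{itemize}
Then the monomial valuation with $v(x_i)=e_i$ is special, for any total group order on $\ZZ^r$ in which all the $e_i$ are positive.
\end{Pn}

\begin{proof}
Choose the $y_j$ in $\cO_{Y,\xi}$. Then $\Div_Y\omega=-\sum E_i$ near $\xi$. Write $mD=\Div s-mK_X$. The first assumption says that $s$ is a unit at $\xi$, so $v(s)=0$. When $r=n-1$, the different is by definition $\Theta_s$. The divisor $-K_X$ is big because $D\geq\pi_*A$.

Take $m$ so large and divisible that the sheaves $\cO_Y(mA\mp E_i)$ are globally generated. Then there are functions $g_i^\pm$ with
\[
\Div_Yg_i^\pm=G_i^\pm\pm E_i-mA,
\]
where $G_i^\pm$ is effective and does not contain $\xi$. If $E_i$ is not exceptional, it has coefficient $m$ in $m(\pi_*^{-1}D-A)$. In all cases, therefore, $sg_i^\pm\in H^0(-mK_X)$. These sections have values $\pm e_i$, so $0\in\Int\Delta_v$.
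\end{proof}

\begin{eg}
Suppose that $\Delta\geq0$, that $-(K_X+\Delta)$ is ample, and that $\Delta=\Div(x_1\cdots x_n)$ near a smooth closed point $\xi$ with local coordinates $x_i$. Take $Y=X$ and $D=\Delta+A$, where $A\sim_\QQ-(K_X+\Delta)$ is effective and avoids $\xi$. This gives special valuations of corank zero.
\end{eg}

\section{The cone theorem and valuations of corank zero}\label{sec:zero}

In this section $v$ has corank zero. Its residue field is $k$, so $\dim H^0(D)$ equals the number of values that $v$ takes on $H^0(D)\setminus\{0\}$.

\subsection{The cone theorem}
A boundary point of $C$ is \emph{smooth} if $C$ has a unique supporting hyperplane there. A \emph{tangent form} is a nonzero linear form that is nonnegative on $C$ and vanishes at a smooth boundary point. The cone $C$ is the intersection of the half-spaces defined by its tangent forms \cite[Theorem 18.8]{Roc}.

The following result makes no assumption on $-K_X$.

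\begin{thm}\label{thm:cone}
Let $v$ be any valuation of corank zero on a normal projective variety $X$.
\begin{enumerate}
\item If $z\in M\cap\Int C$, then $z-b\in\Gamma$.
\item The cone $C$ contains no nonzero vector of the form $(0,a)$ with $a\in\ZZ^n$.
\item If $u$ is a tangent form with $u(b)=1$, then $u(M)=\ZZ$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Write $z=(D,a)$. By Lemma~\ref{lem:semigroup}, we have $qz-b\in\Gamma$ for $q\gg0$. That is, some $f\in H^0(K_X+qD)$ has value $qa$. By \eqref{eqn:trace} and Lemma~\ref{lem:leading}, the function $T^ef$ lies in $H^0(K_X+D)$ and has value $a$.

(b) Suppose $(0,a)\in C$ with $a\neq0$. Choose $z=(D,a')\in M\cap\Int C$ and apply (a) to $z+j(0,a)$ for all $j\geq0$. This produces infinitely many values on the finite-dimensional space $H^0(K_X+D)$, which is impossible.

(c) Let $y$ be a smooth boundary point with $u(y)=0$. Suppose that $u(z)\notin\ZZ$ for some $z\in M$. After subtracting a multiple of $b$, we may assume $0<u(z)<1$.

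Since $y$ is smooth, the closure of $C+\RR y$ is the half-space $\{u\geq0\}$. Hence $z+t_0y\in\Int C$ for some $t_0$. Choose a ball $U$ about the origin such that $z+t_0y+U\subset\Int C$ and $|u|<1-u(z)$ on $U$. As $y\in C$, we have $z+ty+U\subset\Int C$ for all $t\geq t_0$.

By Dirichlet's approximation theorem, there are $t\geq t_0$ and $w\in M$ with $w-ty\in U$. Then $z+w\in M\cap\Int C$, while
\[
u(z+w-b)=u(z)+u(w-ty)-1<0 .
\]
So $z+w-b\notin C$, contradicting (a).
\end{proof}

\subsection{Finite generation and global $F$-regularity}

\begin{thm}\label{thm:corankzero}
Suppose that $v$ is special of corank zero.
\begin{enumerate}
\item The cone $C$ is defined by finitely many inequalities $u\geq0$, where each $u$ is integral on $M$ and satisfies $u(b)=1$. Moreover,
\[
\Gamma=M\cap C\qquad\text{and}\qquad M\cap\Int C=b+\Gamma .
\]
In particular, $k[\Gamma]$ is a finitely generated normal Gorenstein domain.
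\item For every finitely generated group $\Lambda'$ of Weil divisors, the ring $\bigoplus_{D\in\Lambda'}H^0(D)$ is finitely generated. Its value semigroup consists of all lattice points of a rational polyhedral cone.
\item $X$ is globally $F$-regular, and $T(s^{p-1})=1$ for some $s\in H^0(-K_X)$ with $v(s)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Lemma~\ref{lem:semigroup}, the point $b$ lies in $\Int C$. So every tangent form can be scaled to satisfy $u(b)=1$, and the set of all linear forms that are nonnegative on $C$ and equal to $1$ at $b$ is compact. By Theorem~\ref{thm:cone}(c), the scaled tangent forms are integral. Hence there are finitely many of them.

If $z\in M\cap C$, then $z+b\in\Int C$, and Theorem~\ref{thm:cone}(a) gives $z\in\Gamma$. This proves $\Gamma=M\cap C$. The equality $M\cap\Int C=b+\Gamma$ follows from the same theorem and the inclusion $b+C\subset\Int C$. By Gordan's lemma, $\Gamma$ is finitely generated. The canonical module of the normal ring $k[\Gamma]$ is spanned by the interior lattice points, so it is generated by $b$.

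(b) Enlarge $\Lambda$ so that it contains $\Lambda'$. The value semigroup in question is $C\cap(\Lambda'\oplus\ZZ^n)$, which is finitely generated by (a). Choose a section for each generator. Monomials in these sections realize every value on each $H^0(D)$ with $D\in\Lambda'$. Since the number of values equals the dimension, these monomials span $H^0(D)$.

(c) As $b\in\Gamma$, some $s\in H^0(-K_X)$ has value zero. Then $T(s^{p-1})$ lies in $H^0(\cO_X)=k$, and it is nonzero by Lemma~\ref{lem:leading}. Rescale $s$ to make it $1$.

Let $E$ be an effective divisor, and enlarge $\Lambda$ to contain it. For $q\gg0$ we have $(q-1)b-(E,0)\in\Gamma$. So some $t\in H^0((1-q)K_X-E)$ has value zero. Again $T^e(t)$ is a nonzero constant, and rescaling $t$ gives \eqref{eqn:Fregular}.
\end{proof}

\begin{rem}
Suppose that $\ZZ^n$ has the lexicographic order and that $L$ is very ample. By \cite{And}, part (b) gives a flat degeneration of $X$ to the normal toric variety of the rational polytope $\Delta_v(L)$.
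\end{rem}

\section{Valuations of corank one}\label{sec:one}

In this section $v$ is special of corank one, with residue curve $B$. For $m\geq0$, put
\[
W_m=\{\bar s\mid s\in H^0(-mK_X),\ v(s)\geq0\}\subset k(B).
\]
These are finite-dimensional vector spaces with $W_mW_{m'}\subset W_{m+m'}$. By Lemma~\ref{lem:semigroup}, we have $W_m\neq0$ for all $m\gg0$.

For $P\in B$, let $\delta_P$ be the infimum of the coefficients of $P$ in the divisors $\Theta_s$, and set $\Delta_B=\sum_P\delta_PP$. By hypothesis, $\delta_P<1$ for every $P$.

\begin{thm}\label{thm:corankone}\leavevmode
\begin{enumerate}
\item $B\cong\PP^1$, and $\Delta_B$ is a divisor with standard coefficients and degree less than $2$.
\item If $p>5$, then $W_m=H^0(B,\lfloor-m(K_B+\Delta_B)\rfloor)$ for all $m\geq0$.
\item If $p>5$, then $X$ is globally $F$-regular.
\item If $p>5$, then there are $N\in\{1,2,3,4,6\}$ and $0\neq s\in H^0(-NK_X)$ with the following property. For each rational $\varepsilon\in(0,1)$, there is a constant $p_0(\varepsilon)$, depending only on $\varepsilon$, such that if $p\geq p_0(\varepsilon)$, then
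\[
T^e(s^jf)=1
\]
for some $e,j>0$ and $f\in H^0(-\ell K_X)$, where $\ell=q-1-jN$ satisfies $0\leq\ell\leq\varepsilon(q-1)$.
\end{enumerate}
\end{thm}

\subsection{Adjunction}
We first determine the possible coefficients of $\Delta_B$. At this point it is not even clear that they are nonnegative.

\begin{lem}\label{lem:standard}
For every $P\in B$, there is a positive integer $m_P$ with $\delta_P=1-1/m_P$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:choices}, we may choose $y=y_1$ so that $\bar y$ is a uniformizer at $P$. Define
\[
\nu(f)=\Big(v(f),\ \ord_P\overline{f/x^{v(f)}}\Big)\in\ZZ^{n-1}\oplus\ZZ,
\]
with the two summands ordered lexicographically. This is a valuation of corank zero. Its coordinates are $x_1,\dots,x_{n-1},y$, and its logarithmic form is $\omega/y$. In this proof we take $K_X=\Div(\omega/y)$. Since $v(y)=0$, we still have $b\in\Int C$.

Let $C_P\subset M_\RR\oplus\RR$ be the cone of $\nu$. Its distinguished point is $(b,0)$, and its interior projects onto $\Int C$. If an anticanonical section $s=g\,(\omega/y)^{-m}$ has $v(g)=0$, then its residue is $\bar g\,(d\bar y/\bar y)^{-m}$. Thus
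\[
\nu(g)=\big(0,\ m(\operatorname{coeff}_P\Theta_s-1)\big).
\]

For $z\in\Int C$, put $\sigma(z)=\inf\{t\mid(z,t)\in C_P\}$. This is finite by Theorem~\ref{thm:cone}(b), and it is convex and homogeneous. The fiber of $C_P$ over $b$ meets $\Int C_P$, and every rational point of $\Int C_P$ has a multiple in the value semigroup of $\nu$. It follows that
\[
\sigma(b)=\delta_P-1<0 .
\]

Choose points $z_i\to b$ at which $\sigma$ is differentiable, with differentials $\lambda_i$ \cite[Theorem 25.5]{Roc}. The $\lambda_i$ are bounded and satisfy $\lambda_i(z_i)=\sigma(z_i)$. Hence $\lambda_i(b)\to\delta_P-1$. Each $(z_i,\sigma(z_i))$ is a smooth boundary point of $C_P$. So for large $i$,
\[
u_i(z,t)=\frac{t-\lambda_i(z)}{-\lambda_i(b)}
\]
is a tangent form with $u_i(b,0)=1$. By Theorem~\ref{thm:cone}(c), the number $u_i(0,1)=-1/\lambda_i(b)$ is a positive integer. The same is then true of its limit $1/(1-\delta_P)$.
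\end{proof}

When $W_m\neq0$ and $m>0$, let $\Delta_m$ be the coefficientwise minimum of the $\Theta_s$ over $s\in H^0(-mK_X)$ with $v(s)=0$. Then $W_m$ is a base point free subspace of $H^0(B,-m(K_B+\Delta_m))$. Lemma~\ref{lem:standard} gives
\[
0\leq\Delta_B\leq\Delta_{mm'}\leq\Delta_m .
\]
Thus $\Delta_B$ has finite support, and the divisors $\Delta_{m!}$ decrease to $\Delta_B$ with supports in a fixed finite set.

\begin{lem}\label{lem:approx}
Let $m_0$ be sufficiently large. Then $W_{m_0}$ defines a birational map of $B$ onto its image. Moreover, there is an effective divisor $E$ on $B$ such that, for all $\ell\gg0$,
\[
W_\ell\supset\{g\in k(B)^*\mid\Div g\geq\ell(K_B+\Delta_{m_0})+E\}.
\]
\end{lem}

\begin{proof}
Every element of $k(B)^*$ is the residue of a ratio $f_1/f_2$ of two sections of some $D\in\Lambda$ with the same value $a$. For $m_0\gg0$ we have $m_0b-(D,a)\in\Gamma$. Multiplying $f_1$ and $f_2$ by a corresponding section expresses this residue as a ratio of elements of $W_{m_0}$. Applying this to generators of $k(B)$ proves the first claim.

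Put $G=-m_0(K_B+\Delta_{m_0})$. For $j\gg0$, the space $W_{m_0}^j$ consists of all sections of $\cO(j)$ on the image curve. It therefore contains $H^0(B,jG-E_0)$, where $E_0$ is the conductor.

Fix $m_0$ consecutive large integers $i$ and nonzero elements $w_i\in W_i$. If $\ell=jm_0+i$ is large, then $W_\ell\supset w_i\,H^0(B,jG-E_0)$. So it suffices to take
\[
E\geq E_0+\Div w_i-i(K_B+\Delta_{m_0})
\]
for each of these $i$.
\end{proof}

\subsection{Lifting sections}

\begin{proof}[Proof of Theorem~\ref{thm:corankone}]
(a) By Lemma~\ref{lem:approx}, we have $\deg(K_B+\Delta_B)\leq\deg(K_B+\Delta_{m_0})<0$. Together with Lemma~\ref{lem:standard}, this proves (a).

From now on $p>5$. Then $(B,\Delta_B)$ is globally $F$-regular by Theorem~\ref{thm:curves}.

(b) One inclusion follows from the definition of $\Delta_B$. For the other, let $g$ satisfy $\Div g\geq m(K_B+\Delta_B)$. Choose $m_0$ so large and divisible that, with $G=\Delta_{m_0}-\Delta_B$, the pair $(B,\Delta_B+(2m+1)G)$ is globally $F$-regular. Let $E$ be given by Lemma~\ref{lem:approx}. For arbitrarily large $q$, there is $t\in k(B)$ with $\bar T^e(t)=1$ and
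\[
\Div t\geq(q-1)\big(K_B+\Delta_B+(2m+1)G\big)+E .
\]
Set $\ell=qm+q-1$. Since $\ell\leq(2m+1)(q-1)$, we obtain
\[
\Div(g^qt)\geq\ell(K_B+\Delta_B)+\ell G+E=\ell(K_B+\Delta_{m_0})+E .
\]
By Lemma~\ref{lem:approx}, we have $g^qt=\bar f$ for some $f\in H^0(-\ell K_X)$. Now $-\ell K_X=K_X-q(m+1)K_X$, so \eqref{eqn:trace} gives $T^ef\in H^0(-mK_X)$. By Lemma~\ref{lem:leading}, its residue is $\bar T^e(g^qt)=g$.

(c) Let $D$ be an effective divisor on $X$, and enlarge $\Lambda$ to contain it. By Lemma~\ref{lem:semigroup}, there are $m>0$ and $h\in H^0(-mK_X-D)$ with $v(h)=0$. Choose $q>m$ and $t\in k(B)$ with $\bar T^e(t)=1$ and
\[
\Div t\geq(q-1-m)(K_B+\Delta_B)+\Div\bar h .
\]
By (b), we have $t/\bar h=\bar f$ for some $f\in H^0(-(q-1-m)K_X)$. Then $fh$ belongs to $H^0((1-q)K_X-D)$, and $T^e(fh)$ is a constant with residue $1$. So $X$ is globally $F$-regular.

(d) By (a), the divisor $\Delta_B$ is supported on at most three points. The following table lists the possible integers $m_P>1$. In each case it gives a divisor $\Theta\geq\Delta_B$ of degree $2$ such that $N\Theta$ is integral.
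\[
\begin{array}{c|c|c|c|c|c}
(m_P)&\text{at most two}&(2,2,m)&(2,3,3)&(2,3,4)&(2,3,5)\\ \hline
\Theta&(1,1)&(\frac12,\frac12,1)&(\frac23,\frac23,\frac23)&(\frac12,\frac34,\frac34)&(\frac12,\frac23,\frac56)\\ \hline
N&1&2&3&4&6
\end{array}
\]
By (b), there is $s\in H^0(-NK_X)$ with $v(s)=0$ and $\Theta_s=\Theta$.

Consider the log Fano pair $(B,(1-\varepsilon)\Theta+\varepsilon\Delta_B)$. If $N\leq2$, its boundary is dominated by a standard log Fano boundary, so the pair is globally $F$-regular. For fixed $\varepsilon$, only three other pairs occur. They are globally $F$-regular for $p\geq p_0(\varepsilon)$ by Theorem~\ref{thm:curves}(b). For such $p$, choose $q\gg0$ and $t$ with $\bar T^e(t)=1$ and
\[
\Div t\geq(q-1)\big(K_B+(1-\varepsilon)\Theta+\varepsilon\Delta_B\big)+N\Theta .
\]
Let $j=\lceil(1-\varepsilon)(q-1)/N\rceil$ and $\ell=q-1-jN$. Then $0\leq\ell\leq\varepsilon(q-1)$ and
\[
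\Div(t/\bar s^{\,j})\geq\ell(K_B+\Delta_B).
\]
By (b), we can lift $t/\bar s^{\,j}$ to $f\in H^0(-\ell K_X)$. The constant $T^e(s^jf)$ then has residue $1$.
\end{proof}

\section{The $F$-signature of big divisors}\label{sec:signature}

For a big Cartier divisor $L$, let $I_e(mL)\subset H^0(mL)$ be the common kernel of all $\cO_X$-linear maps $F^e_*\cO_X(mL)\to\cO_X$. The $F$-signature of $L$ is
\[
s_X(L)=\lim_{e\to\infty}\frac1{q^{n+1}}\sum_{m\geq0}\dim_k\frac{H^0(mL)}{I_e(mL)} .
\]
This limit exists by \cite[Theorem A]{LP}.

\begin{thm}\label{thm:signature}
Suppose that $v$ is special of corank zero, and choose $\Lambda$ containing $L$. Then
\[
P_L=\{(t,a)\in\RR\times\RR^n\mid(tL,a)\in C\cap(b-C)\}
\]
is a rational polytope of dimension $n+1$, and $s_X(L)\geq\vol_{n+1}(P_L)$. If $X$ is toric and $v$ is a monomial valuation in the characters of the torus, then equality holds.
\end{thm}

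The slice of $P_L$ at $t$ is $\Delta_v(tL)\cap-\Delta_v(-K_X-tL)$, so this proves Theorem C.

\begin{proof}
The set $P_L$ is a rational polyhedron by Theorem~\ref{thm:corankzero}. Taking degrees with respect to $H$ shows that $t$ is nonnegative and bounded on it. Theorem~\ref{thm:cone}(b) then shows that $P_L$ is bounded.

Since $b\in\Int C$, the polytope agrees near the origin with the cone $\{(t,a)\mid(tL,a)\in C\}$. This cone has dimension $n+1$, because every $x_i$ is a ratio of sections of a multiple of the big divisor $L$.

Fix $q$, and let $A_m$ be the set of $a\in\ZZ^n$ with $(m,a)\in(q-1)P_L$. Since $\Gamma=M\cap C$, for each $a\in A_m$ there are sections
\[
f_a\in H^0(mL),\qquad t_a\in H^0((1-q)K_X-mL)
\]
with values $a$ and $-a$, respectively. A nonzero linear combination $f$ of the $f_a$ has some value $a\in A_m$. Then $v(t_af)=0$, so $T^e(t_af)\neq0$ by Lemma~\ref{lem:leading}. Thus $f\notin I_e(mL)$, and
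\[
\dim_k H^0(mL)/I_e(mL)\geq\#A_m .
\]
Summing over $m$ counts the lattice points of $(q-1)P_L$. Dividing by $q^{n+1}$ and passing to the limit gives the inequality.

In the toric case, take $L$ to be invariant and the $x_i$ to be characters. Both spaces of sections are then spanned by characters. For characters $x^a$ and $x^{a'}$ in these two spaces, the constant $T^e(x^ax^{a'})$ is nonzero exactly when $a+a'=0$. So the dimension above equals $\#A_m$.
\end{proof}

\section{Application to reduction modulo $p$}\label{sec:reduction}

Let $X$ be a normal projective variety over $\CC$. Fix a model $X_A$ over a finitely generated $\ZZ$-subalgebra $A\subset\CC$. For a closed point $\mu\in\Spec A$, let $X_\mu$ be the geometric fiber over $\mu$. After localizing $A$, all the $X_\mu$ are normal varieties.

\begin{thm}\label{thm:reduction}
Suppose that $X_\mu$ has a special valuation of corank at most one for every $\mu$ in a dense set $\Sigma$ of closed points.
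\begin{enumerate}
\item There is an effective $\QQ$-divisor $D$ such that $(X,D)$ is log canonical and $12(K_X+D)\sim0$.
\item If the valuations have corank zero, then $D$ can be chosen reduced with $K_X+D\sim0$. Moreover, $X_\mu$ is Frobenius split for all closed points $\mu$ in a dense open subset of $\Spec A$.
\end{enumerate}
\end{thm}

\begin{proof}
Removing the points of finitely many characteristics leaves $\Sigma$ dense. So we may assume that all characteristics exceed $5$.

(a) For each $\mu\in\Sigma$, take the section $s$ from Theorem~\ref{thm:corankzero}(c) or Theorem~\ref{thm:corankone}(d). The property in Theorem~\ref{thm:corankone}(d) holds in corank zero as well, with $N=1$, $e=1$ and $\ell=0$. Set $s_\mu=s^{12/N}$, which is a section of $-12K_{X_\mu}$.

After localizing $A$, the reflexive sheaf $\cO_{X_A}(-12K_{X_A/A})$ restricts to the corresponding reflexive sheaf on each fiber. We may also assume that its module of sections is free and commutes with base change. The $s_\mu$ then define closed points of the projective space over $A$ of lines in this module.

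Some irreducible component $Z$ of the closure of these points dominates $\Spec A$, and the points lying on $Z$ are dense in it. Replace $\Spec A$ by an affine open subset of $Z$, and embed its coordinate ring in $\CC$ compatibly with $A$. We obtain a section of $-12K_X$ that reduces to a scalar multiple of $s_\mu$ at a dense set of closed points. Let $12D$ be its divisor.

We show that $(X,D)$ is log canonical. Fix a rational top form, with divisor $K_X$, and a Cartier divisor $H\geq-K_X$. Take a log resolution $\pi\colon Y\to X$ of $(X,D)$, and write $K_Y+D_Y=\pi^*(K_X+D)$. Spread out all these data. Let $E$ be a component of $D_Y$, with coefficient $d_E$. Choose $c\geq0$ at least as large as the coefficient of $E$ in $K_Y+\pi^*H$.

Fix a rational $\varepsilon\in(0,1)$, and work on one of our fibers of characteristic at least $p_0(\varepsilon)$. The section $s^jf$ defines a splitting of the $e$-th Frobenius. Viewed as a rational section of $(1-q)K_Y$, it vanishes along $E$ to order at most $q-1$. Otherwise its trace, which is $1$, would vanish along $E$.

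On the other hand, write $f$ as a function using the fixed top form. Then $\Div f+\ell H\geq0$, and this inequality pulls back to $Y$. So $f$, viewed as a rational section of $-\ell K_Y$, has order at least $-\ell c$ along $E$. Therefore
\[
jN\,d_E-\ell c\leq q-1 .
\]
Since $jN\geq(1-\varepsilon)(q-1)$ and $\ell\leq\varepsilon(q-1)$, it follows that
\[
d_E\leq\frac{1+\varepsilon c}{1-\varepsilon}.
\]
Letting $\varepsilon\to0$ gives $d_E\leq1$. Thus $(X,D)$ is log canonical.

(b) Repeat the argument with $1$ in place of $12$. This gives a section $s$ of $-K_X$ whose divisor $D$ is log canonical, and hence reduced. After enlarging and localizing $A$, the strata of $D_Y$ are smooth and surjective over $\Spec A$.

Consider one of our fibers, with its special valuation $v$. The center of $v$ on $Y_\mu$ is a closed point, because the residue field of $v$ is the ground field. Choose local coordinates $z_1,\dots,z_n$ there that include equations for the components of $D_Y$. The rational top form $s^{-1}$ has divisor $-D_Y$. So it is a unit times
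\[
z_1^{a_1}\cdots z_n^{a_n}\,\dlog z_1\wedge\dots\wedge\dlog z_n,
\]
where the $a_i$ are nonnegative by log canonicity. We have $v(s)=0$ and $v(z_i)>0$. Lemma~\ref{lem:choices} therefore forces all the $a_i$ to vanish.

Thus $n$ components of $D_Y$ with coefficient one meet on this fiber, and hence on every fiber. On any fiber, a monomial valuation of corank zero at such an intersection point gives $s$ the value zero. By Lemma~\ref{lem:leading}, the constant $T(s^{p-1})$ is nonzero, so the fiber is Frobenius split. Finally, by Chevalley's theorem, the image of the new base contains a dense open subset of the original $\Spec A$.
\end{proof}

\begin{rem}
In Theorem~\ref{thm:reduction}(b), suppose that for one ample divisor $L$ the volumes of the polytopes $P_{L_\mu}$ are bounded away from zero on $\Sigma$. Then $X$ is of Fano type, by Theorem~\ref{thm:signature} and \cite[Theorem 1.2]{AA} applied to the cone over $X$. We do not know whether such a bound is automatic.
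\end{rem}

\begin{thebibliography}{GOST}

\bibitem[AA]{AA} R.~Ajit and D.~Apsley, \emph{Uniform positivity of the $F$-signature and pure descent of klt singularities}, arXiv:2611.26163.

\bibitem[And]{And} D.~Anderson, \emph{Okounkov bodies and toric degenerations}, Math. Ann. \textbf{356} (2013).

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[DST]{DST} R.~Datta, K.~Schwede and K.~Tucker, \emph{Finite generation of split-$F$-regular monoid algebras}, preprint.

\bibitem[FFMP]{FFMP} F.~Figueroa, S.~Filipazzi, J.~Moraga and J.~Peng, \emph{Complements and coregularity of Fano varieties}, Forum Math. Sigma \textbf{13} (2025).

\bibitem[GOST]{GOST} Y.~Gongyo, S.~Okawa, A.~Sannai and S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. \textbf{24} (2015).

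\bibitem[GT]{GT} Y.~Gongyo and S.~Takagi, \emph{Surfaces of globally $F$-regular and $F$-split type}, Math. Ann. \textbf{364} (2016).

\bibitem[HX]{HX} C.~Hacon and C.~Xu, \emph{On the three dimensional minimal model program in positive characteristic}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[HJ]{HJ} D.~Hern\'andez and J.~Jeffries, \emph{Local Okounkov bodies and limits in prime characteristic}, Math. Ann. \textbf{372} (2018).

\bibitem[Jia]{Jia} X.~Jiang, \emph{Boundedness and Kawamata--Viehweg vanishing for threefolds of Fano type in large characteristic}, arXiv:2611.32354.

\bibitem[KK]{KK} K.~Kaveh and A.~Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012).

\bibitem[LMP]{LMP} V.~Lakshmibai, V.~B.~Mehta and A.~J.~Parameswaran, \emph{Frobenius splittings and blow-ups}, J. Algebra \textbf{208} (1998).

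\bibitem[LM]{LM} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem[LP]{LP} S.~Lee and S.~Pande, \emph{The $F$-signature function on the big cone}, arXiv:2609.36321.

\bibitem[LiuP]{LiuP} Y.~Liu and S.~Pande, \emph{On positivity of the limit $F$-signature}, arXiv:2605.16636.

\bibitem[LXZ]{LXZ} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

\bibitem[LuoP]{LuoP} H.~Luo and T.~Polstra, \emph{Uniform bounds of $F$-signature and effective ideal containments}, arXiv:2611.25974.

\bibitem[MS]{MS} M.~Musta\c{t}\u{a} and K.~Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. \textbf{358} (2014).

\bibitem[Oka]{Oka} S.~Okawa, \emph{Surfaces of globally $F$-regular type are of Fano type}, Tohoku Math. J. \textbf{69} (2017).

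\bibitem[Roc]{Roc} R.~T.~Rockafellar, \emph{Convex analysis}, Princeton University Press, 1970.

\bibitem[SS]{SS} K.~Schwede and K.~E.~Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. \textbf{224} (2010).

\bibitem[Sho]{Sho} V.~V.~Shokurov, \emph{Prelimiting flips}, Proc. Steklov Inst. Math. \textbf{240} (2003).

\bibitem[Wat]{Wat} K.-i.~Watanabe, \emph{$F$-regular and $F$-pure normal graded rings}, J. Pure Appl. Algebra \textbf{71} (1991).

\end{thebibliography}

\end{document}
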